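\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eproof}{{\mbox{\ }~\hfill\mbox{\large $\Box$}\par\vskip 10pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The sharp cost of attenuation in determining the potential in the Schr\"odinger equation from the Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the rate at which a constant attenuation $b$ degrades the recovery of a potential from the Dirichlet-to-Neumann map at a large frequency $k$. For potentials supported in a compact subset of a convex domain in $\R^3$, the best constant in the Lipschitz part of the stability estimate is of order $k^{1/2}e^{(L+o(1))b/2}$. Here $L$ is a minimax of chord lengths; for an ellipsoid it is the middle axis. The upper bounds extend, with an extra logarithm, to all Lipschitz domains, and they cover all $k$ and $b$. The proofs use families of localized geometrical optics solutions and the X-ray transform along short segments.
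\end{abstract}

\section{Introduction}

We study how well the Dirichlet-to-Neumann map determines the potential $c$ in the equation $-\Delta u-k^2u+ikbu+cu=0$. Uniqueness goes back to Sylvester and Uhlmann \cite{SU}. At a fixed frequency the stability is logarithmic (Alessandrini \cite{A}) and no better (Mandache \cite{M}). For $b=0$, Isakov \cite{I2} showed that it improves as $k$ grows; see also \cite{INUW}. Let $\varepsilon$ be the distance between two boundary maps and $E=-\log\varepsilon$. For bounded potentials whose difference is in $H^s$, Isaev and Novikov \cite{IN} obtained an $L^2$ estimate with the remainder $(k+E)^{-2s/3}$. Liimatainen, Salo and Trad \cite{LST} recently proved Lipschitz stability for differences of bandwidth up to order $k^{2/3}$. Instability at high frequencies was studied in \cite{Is}, \cite{KUW}, and for linearized problems in \cite{KSZ}.

Constant attenuation was treated by Isakov and Wang \cite{IW}. For Lipschitz potentials vanishing near the boundary and $k<E$ they proved
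\begin{equation}\label{IW}
\|c_1-c_2\|_{L^2}^2\le Ce^{4b}(E^2+k^2)\varepsilon+C(E^2+k^2)^{-2/3},
\end{equation}
together with a companion bound for large $k$, again with the factor $e^{4b}$. Small variable attenuation is allowed in \cite{ILW}. For the linearized problem, Isakov, Lu and Xu \cite{ILX} found a factor exponential in $b$ times the diameter of a ball containing the domain. To our knowledge the true exponential rate was not known.

We show that this rate is not governed by the diameter. A wave that crosses the domain along a chord of length $\ell$ is damped by about $e^{-b\ell/2}$. To detect an oscillation at a point $x$ with wave vector $\xi$, $|\xi|\ll k$, one needs a chord through $x$ perpendicular to $\xi$. So the relevant length $L$ is that of the shortest such chord, for the worst pair $(x,\xi)$. We prove stability with this exponent, and we prove that for convex domains it cannot be lowered. At the same time we obtain the optimal power of $k$ and the optimal remainder $(k+E)^{-s}$. The latter is reached when $b=O(\log k)$, and for all $b$ in domains such as ellipsoids and convex solids of revolution.

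We test the boundary map with whole families of solutions and measure the outcome in the Hilbert--Schmidt norm. The link between this norm and $H^{-1/2}$ appears for linearized scattering in Kow, Salo and Zou \cite{KSZ}. Our X-ray estimate is of the type proved by Frigyik, Stefanov and Uhlmann \cite{FSU}.

Section 2 contains the statements. Sections 3 and 4 construct global and localized solutions. The stability estimates are proved in section 5 and their optimality in section 6. Section 7 lists what remains open.

\section{Main results}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $k>0$, $b\ge0$, and let $c_1,c_2\in L^\infty(\Omega)$ be complex valued. We assume that the Dirichlet problems for
\begin{equation}\label{eq}
-\Delta u_j-k^2u_j+ikbu_j+c_ju_j=0\quad\mbox{in }\Omega,\qquad j=1,2,
\end{equation}
are uniquely solvable, and we let $\Lambda_{c_j}:u_j|_{\partial\Omega}\mapsto\partial_\nu u_j$. Potentials are extended by zero. The norms of $H^s$ and $L^\infty$ are denoted by $\|\cdot\|_{(s)}$ and $\|\cdot\|_\infty$. Fix $s>0$, $M>0$, put $q=c_1-c_2$, and suppose that
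\begin{equation}\label{apriori}
\|c_j\|_\infty\le M,\qquad \|q\|_{(s)}(\R^3)\le M .
\end{equation}
Let $\varepsilon>0$ be an upper bound for $\|\Lambda_{c_1}-\Lambda_{c_2}\|$, the operator norm on $L^2(\partial\Omega)$, and let $E=\max\{0,-\log\varepsilon\}$. We write
$$
\kappa=(k^2-ikb)^{1/2}=\kappa_1-i\beta,\quad \kappa_1>0,\qquad \lambda=\max\{|\kappa|,3\}.
$$
Then $k\le\kappa_1$, $0\le\beta\le\min\{b/2,\kappa_1\}$, and $\beta=b/2+O(b^3/k^2)$.

Three lengths enter the results. The first is
\begin{equation}\label{L}
L=\sup_{x\in\overline\Omega,\ |\xi|=1}\ \inf\{|y-y'|:\ y,y'\notin\overline\Omega,\ x\in[y,y'],\ (y-y')\cdot\xi=0\}.
\end{equation}
The second, $L_0$, is given by \eqref{L} with $\overline\Omega$ replaced by $\Omega$ in both places. The third is
$$
W=\max_{|\xi|=1}\ \min_{|\theta|=1,\ \theta\perp\xi}w(\theta),\qquad w(\theta)=\sup_{x,x'\in\Omega}(x-x')\cdot\theta .
$$
Clearly $L_0\le L\le W\le\operatorname{diam}\Omega$, and $L_0$ is at least the diameter of any flat disc in $\Omega$. If $\Omega$ is convex, then $L_0=L$, as one sees by contracting $\overline\Omega$ slightly towards an interior point. For an ellipsoid all three numbers equal the middle axis. For a convex solid of revolution they equal the diameter of the largest circular section perpendicular to the axis, however long the solid is. For the unit cube $L=\sqrt{3/2}$ and $W=\sqrt2$.

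\begin{theorem}{\rm(Optimal exponent)}\label{main}
Let \eqref{apriori} hold and let $\delta>0$. There is $C=C(\Omega,M,s,\delta)$ such that for all $k>0$, $b\ge0$
\begin{equation}\label{bound}
\|c_1-c_2\|_{(0)}\le C(\rho\log\lambda)^{1/2}e^{(L+\delta)\beta}\varepsilon+C\rho^{-s}
\end{equation}
whenever
\begin{equation}\label{range}
1\le\rho\le(\lambda+E)(1+\beta/\log\lambda)^{-1/2}.
\end{equation}
If $\Omega$ is convex and $c_1-c_2$ is supported in a compact set $K\subset\Omega$, then $\log\lambda$ can be omitted from \eqref{bound}, with $C$ depending also on $K$.
\end{theorem}

For $b\le N\log\lambda$ one may therefore take $\rho=\lambda+E$, with $C$ depending on $N$. For larger $b$ we have the following complement.

\begin{theorem}{\rm(Full resolution)}\label{full}
If $L$ is replaced by $W$, then both statements of Theorem~\ref{main} hold for all $1\le\rho\le\lambda+E$.
\end{theorem}

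The hypotheses of \cite{IW} imply \eqref{apriori} with $s=1$. Under them Theorem~\ref{full} gives, with no relation between $k$, $b$ and $E$,
$$
\|c_1-c_2\|_{(0)}^2\le Ce^{(W+\delta)b}(\lambda+E)(\log\lambda)\,\varepsilon^2+C(\lambda+E)^{-2}.
$$
This should be compared with \eqref{IW}; note that $W\le2$ for domains in the unit ball.

In the next theorem $K\subset\Omega$ is a closed ball that does not depend on $k,b,\rho,E_0$. Each potential $c$ is smooth, is supported in $K$, and satisfies $\|c\|_\infty\le M$, $\|c\|_{(s)}\le M$.

\begin{theorem}{\rm(Optimality)}\label{sharp}
Given $\delta>0$ and $N>1$, there are $C,\eta>0$ such that the following holds for $k\ge C$, $b\ge1$, with a suitable $K$ in each part.

{\rm(a)} If $b\le N\log k$ and $k^{1/N}\le\rho\le\eta k$, then there is $c$ with
$$
\|c\|_{(0)}\ge C^{-1}\rho^{-s},\qquad \|\Lambda_c-\Lambda_0\|\le C\rho^{-s-1/2}e^{-(L_0-\delta)\beta}.
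$$
If in addition $L_0b\le\log k$, then $c$ can be taken real.

{\rm(b)} For every $E_0\ge0$ there is $c$ with $\|c\|_{(0)}\ge C^{-1}(\lambda+E_0)^{-s}$ and $\|\Lambda_c-\Lambda_0\|\le e^{-E_0}$.

{\rm(c)} There is a real $c\ne0$, independent of $k$ and $b$, with $\|\Lambda_c-\Lambda_0\|\le Ce^{-(D_0-\delta)\beta}$, where $D_0$ is the diameter of the largest ball in $\Omega$.
\end{theorem}

Suppose that $\|q\|_{(0)}\le A\varepsilon+A'k^{-s}$ holds on the class \eqref{apriori}, where $A'$ is fixed, $k$ is large and $1\le b\le N\log k$. Part (a), with $\rho$ a small multiple of $k$, forces $A\ge C^{-1}k^{1/2}e^{(L_0-\delta)\beta}$. For convex $\Omega$ and potentials supported in $K$, Theorem~\ref{main} provides $A=Ck^{1/2}e^{(L+\delta)\beta}$. So the power of $k$ and the exponent $L$ are both exact. As $N$ is arbitrary, a smaller exponent cannot be bought with a higher power of $k$. Part (b) shows that the remainder $(\lambda+E)^{-s}$ is optimal. For balls, prolate spheroids and long circular cylinders $D_0=L=W$, so by (c) the exponent is optimal for arbitrarily large $b$ as well.

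Below, $C$ denotes constants independent of $k$, $b$, $\varepsilon$ and the potentials. We use $\hat q(\xi)=\int q(x)e^{i\xi\cdot x}dx$. We fix a ball $B\supset\overline\Omega$.

\section{Almost complex exponential solutions}

For a unit vector $\theta$ we write $x=z+t\theta$ with $z\in\theta^\perp$. Upper signs refer to $j=1$ and lower signs to $j=2$. For a family $u(x;\alpha)$ we put $u[f]=\int f(\alpha)u(\cdot;\alpha)d\alpha$, and $\|f\|$ is the $L^2$ norm of $f$.

Let $\mu=\mu(r)=(\kappa^2-r^2)^{1/2}$ with $\re\mu\ge0$, $\im\mu\le0$. Since $\im\mu^2=\im\kappa^2$, for $\lambda=|\kappa|$ and $r\le\lambda/2$ we have
\begin{equation}\label{mu}
|\mu-\kappa|\le\frac{r^2}{\lambda},\qquad -\im\mu=\frac{\beta\kappa_1}{\re\mu}=\beta\Big(1+O\Big(\frac{r^2}{\lambda^2}\Big)\Big).
\end{equation}

As in \cite{IW}, we use H\"ormander's fundamental solutions (\cite[Theorem 10.3.7]{H1}, \cite{I1}). Put $\tilde P^2=\sum_n|\partial^nP|^2$. For every quadratic polynomial $P$ there is a linear operator $\mathcal E$ on $L^2(B)$ such that $P(D)\mathcal EF=F$ and
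\begin{equation}\label{hor}
\|Q(D)\mathcal EF\|_{(0)}(B)\le C\sup_{\R^3}(\tilde Q/\tilde P)\,\|F\|_{(0)}(B),\qquad \deg Q\le2,
\end{equation}
with $C$ independent of $P$ and $Q$.

\begin{lemma}\label{cgo}
Let $r\ge1$ and let $\lambda+r$ be sufficiently large. For unit vectors $\omega\perp\theta$ there are solutions
$$
u_j(x;\omega)=e^{\mp i\mu t}\big(e^{ir\omega\cdot z}+v_j(x;\omega)\big)
$$
of \eqref{eq} such that $\|v_j(\cdot;\omega)\|_{(1)}(B)\le C$ and
\begin{equation}\label{vcgo}
\|v_j[f]\|_{(0)}(B)\le\frac{C\|f\|}{r^{1/2}(\lambda+r)},\qquad
\|v_j[f]\|_\infty(B)\le C\Big(\frac{\lambda+r}{r}\Big)^{1/2}\|f\|.
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Let $\zeta=\xi\mp\mu\theta$ and $P(\xi)=\zeta\cdot\zeta-\kappa^2$, so that $P(r\omega)=0$. We need $(P(D)+c_j)v_j=-c_je^{ir\omega\cdot z}$.

If $r\ge2\lambda$, then $|\zeta|\ge|\im\mu|\ge r/2$. If $r<2\lambda$, then $\lambda=|\kappa|$, and either $|\zeta|\ge\lambda/2$ or $|P|\ge3\lambda^2/4$. Since $\nabla P=2\zeta$, in all cases $\tilde P\ge(\lambda+r)/C$. Moreover $1+|\xi|^2\le C|P|+C(\lambda+r)^2\le C(\lambda+r)\tilde P$. By \eqref{hor},
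$$
\|\mathcal EF\|_{(0)}\le C(\lambda+r)^{-1}\|F\|_{(0)},\qquad \|\mathcal EF\|_{(2)}\le C(\lambda+r)\|F\|_{(0)}.
$$
Interpolation and the inequality $\|v\|_\infty\le C\|v\|_{(0)}^{1/4}\|v\|_{(2)}^{3/4}$ give $\|\mathcal EF\|_{(1)}\le C\|F\|_{(0)}$ and $\|\mathcal EF\|_\infty\le C(\lambda+r)^{1/2}\|F\|_{(0)}$. We set
$$
v_j=-\mathcal E(1+c_j\mathcal E)^{-1}(c_je^{ir\omega\cdot z}),
$$
the inverse being a Neumann series. It remains to note that
$$
\Big\|\int f(\omega)e^{ir\omega\cdot z}d\omega\Big\|_{(0)}(B)\le Cr^{-1/2}\|f\|.
$$
This follows from Schur's test: with a smooth cutoff in place of $B$, the square of the left side is a quadratic form with kernel $O((1+r|\omega-\omega'|)^{-2})$.\eproof

\section{Localized bounded solutions}

In this section $\lambda=|\kappa|$ is large. Let $G(x)=e^{-i\kappa|x|}/(4\pi|x|)$, and let $R$ be convolution with $G1_{\{|x|<D\}}$, where $D=\operatorname{diam}B$ (for this truncation see \cite{VGF}). If $F$ is supported in $B$, then $RF=G*F$ in $B$, and so $(-\Delta-\kappa^2)RF=F$ there.

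\begin{lemma}\label{res}
For $\gamma\in\R^3$ with $|\gamma|\le\beta$,
$$
\lambda\|e^{\gamma\cdot x}RF\|_{(0)}+\|e^{\gamma\cdot x}\nabla RF\|_{(0)}+\|e^{\gamma\cdot x}RF\|_\infty\le C\|e^{\gamma\cdot x}F\|_{(0)} .
$$
\end{lemma}

\noindent{\bf Proof}. The kernel $e^{\gamma\cdot x}G1_{\{|x|<D\}}$ is bounded in $L^2$, which gives the last bound. Let $\sigma^2=(\xi-i\gamma)\cdot(\xi-i\gamma)$. The Fourier transform of the kernel is
$$
\int_0^De^{-i\kappa t}\frac{\sin\sigma t}{\sigma}dt=\frac{1-e^{-i\kappa D}(\cos\sigma D+i\kappa\sigma^{-1}\sin\sigma D)}{\sigma^2-\kappa^2}.
$$
Here $|\im\sigma|\le|\gamma|\le\beta$ and $|\xi|^2\le|\sigma|^2+\lambda^2$. Using the left side when $|\sigma|\ge\lambda/2$ and the right side otherwise, we bound it by $C/(\lambda+|\xi|)$. Plancherel's theorem gives the other two bounds.\eproof

Take a segment $[y,y+\ell\theta_0]$ that meets $\overline\Omega$ and whose endpoints are outside $\overline\Omega$. Choose $d>0$ so that the balls of radius $5d$ about the endpoints miss $\overline\Omega$. Let $\Theta\subset\Theta'$ be the open caps of the unit sphere with center $\theta_0$ and radii $d/(2\ell)$ and $d/\ell$. We call this collection of data a \emph{tube}. We put the origin at $y$ and use the coordinates $(z,t)$ attached to $\theta\in\Theta'$. Fix a real radial $\chi\in C_0^\infty(\{|z|<d\})$ with $\chi(0)=1$, and a real $\phi\in C_0^\infty(0,\ell)$ equal to $1$ on $[d,\ell-d]$. Then $\phi(t)$ is locally constant, equal to $0$ or $1$, near $\overline\Omega\cap\{|z|\le2d\}$. We put
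$$
\chi_\theta(x)=\phi(t)^2\chi(z)^2 .
$$

By the \emph{convex case} we mean that $\Omega$ is convex and the segment contains a point of $\Omega$. Near each of the two points where the segment crosses it, $\partial\Omega$ is then a Lipschitz graph over $\theta_0^\perp$. In this case we take $d$ so small that, for all $\theta\in\Theta'$, the set $\partial\Omega\cap\{|z|\le2d\}$ consists of two pieces, on each of which
\begin{equation}\label{graph}
|t-t'|\le C|z-z'| .
\end{equation}
We let $\mathfrak l=1$ in the convex case and $\mathfrak l=(\log\lambda)^{1/2}$ otherwise.

For a small $\eta>0$ define
$$
r=\eta\lambda(1+\beta/\log\lambda)^{-1/2},\qquad \Gamma=\beta r^2/\lambda^2 .
$$
Then
\begin{equation}\label{rG}
\eta(\lambda/2)^{1/2}\le r\le\eta\lambda,\qquad \Gamma\le\eta^2\min\{\beta,\log\lambda\}.
\end{equation}
Constants $C$ may depend on the tube but not on $\eta$. We write $X\lesssim Y$ for $X\le C(\eta)e^{C\Gamma}Y$; this notation absorbs powers of $1+\Gamma$. For $\alpha\in\theta^\perp$ we let $\mu=\mu(|\alpha|)$. We write $\|A\|_{S_4}=\|AA^*\|_{HS}^{1/2}$ for the Schatten norm of order $4$, where $HS$ stands for Hilbert--Schmidt.

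\begin{lemma}\label{kernel}
Let $a(x;\alpha)$ be a Borel function that vanishes unless $0\le t\le\ell$, $|z|\le2d$, $|\alpha|\le2r$. Suppose that it is smooth in $\alpha$, with $|\partial_\alpha^na|\lesssim r^{-|n|}$ for $|n|\le4$. Put
$$
Af(x)=\int f(\alpha)a(x;\alpha)e^{i\alpha\cdot z\mp it\re\mu}d\alpha .
$$
Then $\|Af\|_{(0)}(\R^3)\lesssim\|f\|$. As an operator into $L^2(\partial\Omega)$, $A$ satisfies $\|A\|_{S_4}^2\lesssim\lambda\mathfrak l$.
\end{lemma}

\noindent{\bf Proof}. After the substitution $\alpha=r\alpha_0$, the kernel $\mathcal K(x,x')$ of $AA^*$ is an oscillatory integral over $|\alpha_0|\le2$. Up to a term independent of $\alpha_0$, its phase is
$$
r\alpha_0\cdot(z-z')\pm\frac{r^2}{\lambda}(t-t')\Phi(\alpha_0),\qquad \Phi=\frac12\re\frac\lambda\kappa\,|\alpha_0|^2+O(\eta^2),
$$
where the error is small with all its derivatives. As $\re(\lambda/\kappa)\ge2^{-1/2}$, the function $\Phi$ is uniformly convex. Integration by parts and stationary phase give, respectively,
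\begin{align}
|\mathcal K|&\lesssim r^2(1+r|z-z'|)^{-3}\quad\mbox{if }|z-z'|\ge C\eta|t-t'|,\label{K1}\\
|\mathcal K|&\lesssim r^2(1+r^2|t-t'|/\lambda)^{-1}.\label{K2}
\end{align}
The first claim follows from \eqref{K1} and Schur's test on each plane $t=\mbox{const}$.

Together, \eqref{K1} and \eqref{K2} give $|\mathcal K|\lesssim\min\{\lambda^2,\lambda/|x-x'|\}$. Hence the integral of $|\mathcal K|^2$ over $\partial\Omega\times\partial\Omega$ is $\lesssim\lambda^2\log\lambda$. In the convex case we treat the two pieces of the boundary separately. By \eqref{graph}, for small $\eta$ the bound \eqref{K1} holds on each piece, and the integral is $\lesssim r^2\le\lambda^2$.\eproof

Let $m(\alpha)$ be a fixed smooth function of $|\alpha|/r$, equal to $1$ for $|\alpha|\le r$ and to $0$ for $|\alpha|\ge2r$. Put $g(\alpha)=\alpha\re(1/\mu)=O(\eta)$ and
\begin{equation}\label{u0}
u_j^0(x;\alpha)=m(\alpha)\phi(t)\chi\big(z\pm tg(\alpha)\big)e^{i\alpha\cdot z\mp i\mu t}.
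\end{equation}

\begin{lemma}\label{beams}
For $\eta$ small and $\lambda$ large there are solutions $u_j=u_j^0+v_j$ of \eqref{eq} such that, with norms over $\Omega$,
\begin{equation}\label{vloc}
\|e^{\pm\beta t}v_j[f]\|_{(0)}\lesssim r^{-1}\|f\|,\qquad
\|e^{\pm\beta t}u_j^0[f]\|_\infty+\|e^{\pm\beta t}v_j[f]\|_\infty\lesssim r\|f\| .
\end{equation}
The operators $U_j:f\mapsto u_j[f]|_{\partial\Omega}$ satisfy
\begin{equation}\label{S4}
\|U_1\|_{S_4}\|U_2\|_{S_4}\lesssim\lambda\mathfrak l\,e^{\beta\ell}.
\end{equation}
\end{lemma}

\noindent{\bf Proof}. By \eqref{mu} and the formula for $\mu$, we have $\partial_\alpha^n(\im\mu+\beta)=O(\Gamma r^{-|n|})$ and $\partial_\alpha^ng=O(r^{-|n|})$. So $e^{\pm\beta t}u_j^0$ is a family of the form considered in Lemma~\ref{kernel}. The bound on $u_j^0[f]$ in \eqref{vloc} follows from the Cauchy--Schwarz inequality.

Let $F_j=1_\Omega(-\Delta-\kappa^2+c_j)u_j^0$. No derivative falls on $\phi$ in $\Omega$, so
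$$
F_j=1_\Omega m\phi\,\Big\{(c_j-\Delta_x)\big[\chi(z\pm tg)\big]-2i(\alpha-\mu g)\cdot(\nabla\chi)(z\pm tg)\Big\}e^{i\alpha\cdot z\mp i\mu t}.
$$
Here $\alpha-\mu g=i\alpha\mu\im(1/\mu)$, and $\partial_\alpha^n$ of this vector is $O(\beta\lambda^{-1}r^{1-|n|})=O(\Gamma\lambda r^{-1-|n|})$. Lemma~\ref{kernel} therefore applies to $(r/\lambda)e^{\pm\beta t}F_j$, and
\begin{equation}\label{F}
\|e^{\pm\beta t}F_j[f]\|_{(0)}\lesssim\lambda r^{-1}\|f\| .
\end{equation}
We set $v_j=-R(1+c_jR)^{-1}F_j$. By Lemma~\ref{res} the Neumann series converges with each of the weights $1$ and $e^{\pm\beta t}$. That lemma, \eqref{F} and the bound $\lambda/r\lesssim r$ give \eqref{vloc}.

Since $0\le t\le\ell$ on the support of $F_1$, \eqref{F} implies $\|F_1[f]\|_{(0)}\lesssim\lambda r^{-1}\|f\|$. Lemma~\ref{res} with $\gamma=0$ and the trace inequality yield
$$
\|v_1[f]\|_{(0)}^2(\partial\Omega)\le C\|v_1[f]\|_{(0)}\|v_1[f]\|_{(1)}\lesssim\lambda r^{-2}\|f\|^2\lesssim\|f\|^2 .
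$$
In the same way $\|v_1(\cdot;\alpha)\|_{(0)}(\partial\Omega)\lesssim1$ for each $\alpha$, and $v_1=0$ for $|\alpha|>2r$. Thus $f\mapsto v_1[f]|_{\partial\Omega}$ has operator norm $\lesssim1$ and Hilbert--Schmidt norm $\lesssim r$. The square of its $S_4$ norm is at most the product of these two. Applying Lemma~\ref{kernel} to $u_1^0$, on whose support $e^{-\beta t}\le1$, we get $\|U_1\|_{S_4}^2\lesssim\lambda\mathfrak l$. The same argument applies to $e^{-\beta\ell}U_2$.\eproof

\section{Proofs of stability estimates}

We use Green's identity for solutions of \eqref{eq} (see \cite{A}):
\begin{equation}\label{green}
\int_\Omega qu_1u_2=\int_{\partial\Omega}\big((\Lambda_{c_1}-\Lambda_{c_2})u_1\big)u_2 .
\end{equation}
We also need two elementary facts. First, if two families satisfy $\|A[f]\|_{(0)}\le a\|f\|$ and $\|A'[f]\|_\infty\le a'\|f\|$ on $\Omega$, then
\begin{equation}\label{HS}
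\iint\Big|\int_\Omega q(x)A(x;\alpha)A'(x;\alpha')dx\Big|^2d\alpha\,d\alpha'\le(aa')^2\|q\|_{(0)}^2 .
\end{equation}
Indeed, by duality the integral in $\alpha$ is at most $a^2\|qA'(\cdot;\alpha')\|_{(0)}^2$, and $\int|A'(x;\alpha')|^2d\alpha'\le a'^2$ for almost every $x$. Second,
\begin{equation}\label{fubini}
\int_{S^2}\int_{\theta^\perp}F(\theta,\xi)\,d\xi\,d\theta=\int_{\R^3}\int_{S^2\cap\xi^\perp}F(\theta,\xi)\,d\theta\,\frac{d\xi}{|\xi|}.
\end{equation}

\begin{lemma}\label{global}
Let $\delta>0$, let $r$ be as in Lemma~\ref{cgo}, and let $\mu=\mu(r)$. Then
$$
\|q\|_{(0)}\le Cr^{3/2}e^{(W+\delta)|\im\mu|}\varepsilon+Cr^{-s}.
$$
\end{lemma}

\noindent{\bf Proof}. Let $w(\theta)<W+\delta$ and put $X=e^{(W+\delta)|\im\mu|}\varepsilon$. With the solutions of Lemma~\ref{cgo}, let $T(\omega,\omega')=\int qu_1(\cdot;\omega)u_2(\cdot;\omega')$. By \eqref{green} and the trace theorem, $|T|\le CX$. The difference $T-\hat q(r(\omega+\omega'))$ is the integral of $q$ against $v_1(e^{ir\omega'\cdot z}+v_2)+e^{ir\omega\cdot z}v_2$. By \eqref{vcgo} and \eqref{HS}, its norm in $L^2(d\omega\,d\omega')$ is at most $Cr^{-3/2}\|q\|_{(0)}$.

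The map $(\omega,\omega')\mapsto\xi=r(\omega+\omega')$ covers the disc $|\xi|<r$ in $\theta^\perp$, and its Jacobian is at most $r|\xi|$. Hence
$$
\int_{\xi\in\theta^\perp,\ |\xi|<r}|\hat q(\xi)|^2\frac{d\xi}{|\xi|}\le CrX^2+Cr^{-2}\|q\|_{(0)}^2 .
$$
Since $w$ is uniformly continuous, the set $\{w<W+\delta\}$ contains an arc of fixed length of every great circle. We integrate over this set and use \eqref{fubini}. For $0<\tau<1$ this gives
$$
\int_{|\xi|<\tau r}|\hat q|^2d\xi\le C\tau^2\big(r^3X^2+\|q\|_{(0)}^2\big).
$$
By \eqref{apriori}, the integral over $|\xi|\ge\tau r$ is at most $C(\tau r)^{-2s}$. For a small fixed $\tau$ the term with $\|q\|_{(0)}$ is absorbed.\eproof

From now on $K=\overline\Omega$, except in the second statement of Theorem~\ref{main}, where $K$ is the given compact set. By \eqref{L}, for every $x\in K$ and every unit vector $\xi$ there is a tube of length $\ell<L+\delta$ whose segment passes through $x$ and is perpendicular to $\xi$. For $(x',\xi')$ near $(x,\xi)$ there is then $\theta\in\Theta$ with $\theta\perp\xi'$ and $\chi_\theta(x')>0$. By compactness, finitely many tubes serve all of $K\times S^2$ in this way. We fix them and index them by $p$. In the setting of the second statement they all belong to the convex case.

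The next lemma is a variant of the results of \cite{FSU}. The moment argument in its proof is classical, see \cite{St}.

\begin{lemma}\label{xray}
For all $q\in L^2$ supported in $K$,
$$
\|q\|_{(-1/2)}^2\le C\sum_pJ_p,\qquad J_p=\int_{\Theta_p}\int_{\theta^\perp}|\widehat{\chi^p_\theta q}(\xi)|^2d\xi\,d\theta .
$$
\end{lemma}

\noindent{\bf Proof}. Insert in $J_p$ a smooth weight $0\le\psi_p(\theta)\le1$ that is positive exactly on $\Theta_p$. By Plancherel's theorem the sum becomes $(\mathcal Nq,q)$, where
$$
\mathcal Nq(x)=4\pi^2\sum_p\int_{S^2}\psi_p(\theta)\chi_\theta^p(x)\int_\R(\chi^p_\theta q)(x+t\theta)\,dt\,d\theta .
$$
This is a nonnegative pseudodifferential operator of order $-1$. Its principal symbol is a positive multiple of
$$
|\xi|^{-1}\sum_p\int_{S^2\cap\xi^\perp}\psi_p(\theta)\chi^p_\theta(x)^2d\theta
$$
(see \cite{FSU}). By the choice of the tubes it is elliptic near $K$, so G\aa rding's inequality gives $\|q\|_{(-1/2)}^2\le C(\mathcal Nq,q)+C\|q\|_{(-1)}^2$. If the lemma were false, compactness would produce $q\ne0$ in $H^{-1/2}$, supported in $K$, with $\mathcal Nq=0$. By ellipticity $q$ is smooth.

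Let $x_0$ maximize $|x|$ on the support of $q$, and put $\xi=x_0/|x_0|$. Choose $p$ and $\theta\in\Theta_p$ with $\theta\perp\xi$ and $\chi_\theta^p(x_0)>0$. Lines close to $x_0+\R\theta$ meet the support of $q$ only near $x_0$. There the corresponding cutoff is constant and positive along each line. Since $(\mathcal Nq,q)=0$, the integrals of $q$ over these lines vanish. In the coordinates $x=x_0+t\theta+y_1\xi+y_2\,\theta\times\xi$ this means that
$$
\int q(t,y_1+at,y_2)dt=0\quad\mbox{for small }a,y_1,y_2 .
$$
Differentiating $n$ times at $a=0$ gives $\partial_{y_1}^n\int t^nq\,dt=0$ for small $y_1,y_2$. These moments vanish for $y_1>0$, and hence for all small $y_1,y_2$. So $q=0$ near $x_0$, a contradiction.\eproof

\begin{lemma}\label{local}
There are $\eta,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$ and $r=\eta\lambda(1+\beta/\log\lambda)^{-1/2}$,
$$
\|q\|_{(-1/2)}\le C\mathfrak l\,e^{(L+3\delta)\beta}\varepsilon+Cr^{-s-1/2}.
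$$
\end{lemma}

\noindent{\bf Proof}. Fix one of the tubes and $\theta\in\Theta'$. With the solutions of Lemma~\ref{beams}, put
$$
T(\alpha,\alpha')=\int qu_1(\cdot;\alpha)u_2(\cdot;\alpha'),\qquad T_\theta^0(\alpha,\alpha')=\int qu^0_1(\cdot;\alpha)u^0_2(\cdot;\alpha').
$$
By \eqref{green}, $T$ is the kernel of $U_2^{\,t}(\Lambda_{c_1}-\Lambda_{c_2})U_1$, where $U_2^{\,t}$ is the transpose. H\"older's inequality for Schatten norms gives $\|T\|\le\varepsilon\|U_1\|_{S_4}\|U_2\|_{S_4}$. The difference $T-T_\theta^0$ is the integral of $q$ against $v_1u_2+u_1^0v_2$. The weights $e^{\pm\beta t}$ cancel in these products, so \eqref{vloc} and \eqref{HS} give $\|T-T^0_\theta\|\lesssim\|q\|_{(0)}$. With \eqref{S4} we obtain
\begin{equation}\label{T0}
\|T_\theta^0\|\lesssim\lambda\mathfrak l\,e^{\beta\ell}\varepsilon+\|q\|_{(0)} .
\end{equation}

Next we select pairs of waves that are almost equally damped. Let $\vartheta=\eta/(1+\Gamma)$. For a unit vector $e\perp\theta$ put
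$$
\alpha=\frac\sigma2e+y,\qquad\alpha'=\frac\sigma2e-y,\qquad y=y_1e+y_2\,\theta\times e,
$$
where $0<\sigma<r$, $|y_1|<\vartheta r$, $|y_2|<r/4$. Then $m(\alpha)=m(\alpha')=1$ and $d\alpha\,d\alpha'=\sigma\,d\sigma\,de\,dy$. With $\mu'=\mu(|\alpha'|)$ we have $\mu'-\mu=2\sigma y_1/(\mu+\mu')$. Hence
$$
|\im(\mu'-\mu)|\le C\vartheta\Gamma\le C\eta,\qquad\re(\mu'-\mu)=\sigma h,\qquad|h|+|\sigma\partial_\sigma h|\le C\eta,
$$
where $h$ depends only on $\sigma,y_1,y_2$. Define
$$
\tilde e=\frac{e+h\theta}{\sqrt{1+h^2}},\qquad\tilde\theta=\frac{\theta-he}{\sqrt{1+h^2}},\qquad\tilde\sigma=\sigma\sqrt{1+h^2}.
$$
By \eqref{u0}, $u_1^0u_2^0=ae^{i\tilde\sigma\tilde e\cdot x}$, where $a$ is supported in a fixed ball and $a-\chi_{\tilde\theta}=O(\eta)$ in $C^n$ for every fixed $n$. Take $n>s+4$ and $q^*=|\hat q|*(1+|\cdot|)^{-n}$. Then
\begin{equation}\label{point}
|\widehat{\chi_{\tilde\theta}q}(\tilde\sigma\tilde e)|\le|T^0_\theta(\alpha,\alpha')|+C\eta\,q^*(\tilde\sigma\tilde e).
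\end{equation}
We also have $|\widehat{\chi_\theta q}|\le Cq^*$. Young's inequality with weights, and Cauchy--Schwarz for $|\xi|\le1$, give
\begin{equation}\label{star}
\int|q^*|^2\frac{d\xi}{|\xi|}\le C\|q\|_{(-1/2)}^2,\qquad\int_{|\xi|>r}|q^*|^2\frac{d\xi}{|\xi|}\le Cr^{-2s-1}.
\end{equation}

We square \eqref{point} and integrate it with respect to $\sigma\,d\sigma\,de\,d\theta\,dy$ over the set where $\tilde\theta\in\Theta$. For small $\eta$ we have $\theta\in\Theta'$ on this set. For fixed $\sigma,y_1,y_2$, the map $(\theta,e)\mapsto(\tilde\theta,\tilde e)$ rotates an orthonormal pair in its own plane by a fixed angle. It therefore preserves $de\,d\theta$, which is the Haar measure of $SO(3)$. For fixed $y_1,y_2$, the map $\sigma\mapsto\tilde\sigma$ has derivative in $[1/2,2]$, and its image contains $(0,r)$. The variables $y_1,y_2$ range over a rectangle of area $\vartheta r^2$. Using \eqref{fubini} and \eqref{star}, the latter also for the part $|\xi|>r$ of $J_p$, we find
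$$
J_p\le\frac{C}{\vartheta r^2}\sup_{\theta\in\Theta'}\|T_\theta^0\|^2+C\eta^2\|q\|_{(-1/2)}^2+Cr^{-2s-1}.
$$
Now $\vartheta^{-1}\lesssim1$ and $\lambda/r\le\eta^{-1}(1+\beta)^{1/2}$. So Lemma~\ref{xray} and \eqref{T0} yield
\begin{align*}
\|q\|_{(-1/2)}\le{}&C\eta\|q\|_{(-1/2)}+Cr^{-s-1/2}\\
&+C(\eta)e^{C\Gamma}\big((1+\beta)^{1/2}\mathfrak l\,e^{(L+\delta)\beta}\varepsilon+r^{-1}\|q\|_{(0)}\big).
\end{align*}
By \eqref{rG} we can fix $\eta$ so that $C\eta\le1/4$ and $e^{C\Gamma}\le\min\{e^{\delta\beta},\lambda^{1/8}\}$. Splitting the frequencies at $|\xi|=\rho$ gives
\begin{equation}\label{interp}
\|q\|_{(0)}\le C\rho^{1/2}\|q\|_{(-1/2)}+C\rho^{-s},\qquad\rho\ge1 .
\end{equation}
We use this with $\rho=r$ in the last term above. By \eqref{rG}, $\lambda^{1/8}r^{-1/2}\to0$ as $\lambda\to\infty$. So for large $\lambda$ all terms containing $\|q\|_{(-1/2)}$ are absorbed by the left side.\eproof

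\noindent{\bf Proof of Theorem~\ref{main}}. Let $C_1$ be large, and suppose first that $E\ge C_1\lambda$. Apply Lemma~\ref{global} with $\delta=1$ and $r=E/(4W+4)$. Since $(W+1)|\im\mu|\le(W+1)(\lambda+r)\le E/2$, we get
\begin{equation}\label{largeE}
\|q\|_{(0)}\le CE^{3/2}e^{-E/2}+CE^{-s}\le C(\lambda+E)^{-s}.
\end{equation}
This implies the claim. Now let $E<C_1\lambda$. If $\lambda<\lambda_0$, then $\rho$ is bounded and the claim follows from \eqref{apriori}. If $\lambda\ge\lambda_0$, then \eqref{range} implies $\rho\le Cr$, with $r$ as in Lemma~\ref{local}. That lemma and \eqref{interp} give both statements, with $3\delta$ in place of the arbitrary number $\delta$.\eproof

\noindent{\bf Proof of Theorem~\ref{full}}. By \eqref{largeE} and \eqref{apriori} we may assume that $E<C_1\lambda$ and that $\lambda$ is large, so $\rho\le C\lambda$. If $\delta\beta\le\frac32\log\lambda$, then $\rho\le Cr$ in Lemma~\ref{local}, and we conclude as before because $L\le W$. Otherwise $\lambda^{3/2}\le e^{\delta\beta}$. We then apply Lemma~\ref{global} with $r$ a small multiple of $\lambda$, chosen by \eqref{mu} so that $(W+\delta)|\im\mu|\le(W+2\delta)\beta$. This gives $\|q\|_{(0)}\le Ce^{(W+3\delta)\beta}\varepsilon+C\lambda^{-s}$, which suffices.\eproof

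\section{Proof of optimality}

In this section $k$ is large, $b\ge1$ and $\|c\|_\infty\le M$.

\begin{lemma}\label{poisson}
The Dirichlet problem for $-\Delta-\kappa^2+c$ is uniquely solvable, and every $H^1$ solution of the homogeneous equation satisfies $\|u\|_{(0)}(\Omega)\le C\|u\|_{(0)}(\partial\Omega)$.
\end{lemma}

\noindent{\bf Proof}. Let $v\in H_0^1(\Omega)$ and $(-\Delta-\kappa^2+c)v=F\in L^2$. Multiply by $\bar v$ and take imaginary and real parts. This gives $kb\|v\|_{(0)}+\|\nabla v\|_{(0)}\le C\|F\|_{(0)}$, and unique solvability follows by the Fredholm alternative. Let $h$ be a smooth real vector field with $h\cdot\nu\ge1$ almost everywhere on $\partial\Omega$. The Rellich identity in Lipschitz domains \cite[Chapter 5]{N} gives
$$
\|\partial_\nu v\|_{(0)}^2(\partial\Omega)\le2\re\int_\Omega\Delta v\;h\cdot\nabla\bar v+C\|\nabla v\|_{(0)}^2 .
$$
In $\Delta v=-k^2v+(ikb+c)v-F$, the first term contributes $k^2\int(\operatorname{div}h)|v|^2$, and the rest has norm at most $C\|F\|_{(0)}$. So $\|\partial_\nu v\|_{(0)}(\partial\Omega)\le C\|F\|_{(0)}$. The claim follows from $\int_\Omega uF=-\int_{\partial\Omega}u\,\partial_\nu v$.\eproof

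\noindent{\bf Proof of Theorem~\ref{sharp}}. We place the origin at a point of $\Omega$, specified below. We take $d$ much smaller than $\operatorname{dist}(0,\partial\Omega)$, and $c$ supported in $K=\{|x|\le d\}$.

Let $u_c$ and $u_0$ be solutions for the potentials $c$ and $0$ whose boundary values have unit $L^2$ norm. The functions $Y_1=u_c+R(cu_c)$ and $Y_2=u_0$ solve $(\Delta+\kappa^2)Y_j=0$ in $\Omega$, and $\|Y_j\|_{(0)}(\Omega)\le C$ by Lemmas~\ref{res} and \ref{poisson}. By \eqref{green} we have to bound
\begin{equation}\label{born}
\int cu_cu_0=\sum_{n\ge0}(-1)^nI_n(Y_1,Y_2),\qquad I_n(Y_1,Y_2)=\int c\,\big((Rc)^nY_1\big)Y_2 .
\end{equation}
Lemma~\ref{res} gives
\begin{equation}\label{In}
|I_n(Y_1,Y_2)|\le\|c\|_\infty(C\|c\|_\infty/\lambda)^n\|Y_1\|_{(0)}(K)\|Y_2\|_{(0)}(K).
\end{equation}

Multiply $Y_j$ by a function in $C_0^\infty(\Omega)$ that equals $1$ at distance more than $d$ from $\partial\Omega$. This shows that $Y_j=RF_j$ near the origin, where $F_j$ is supported within distance $d$ of $\partial\Omega$, and $\|F_j\|_{(0)}\le C\lambda$ by Caccioppoli's inequality. Split $F_j$ into a bounded number of pieces, each supported in a ball of radius $2d$ about a point $y_j\in\partial\Omega$. For one such piece $F$ let $V_j=\chi_0RF$, where $\chi_0\in C_0^\infty(\{|x|<2d\})$ equals $1$ on $K$. It suffices to estimate $I_n(V_1,V_2)$. Put $\omega_j=y_j/|y_j|$. Lemma~\ref{res} with $\gamma=-\beta\omega_j$, and the bound $|\kappa^2-\kappa_1^2|\le C\lambda\beta$, give
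\begin{equation}\label{V}
\|V_j\|_{(0)}+\frac{\|(\Delta+\kappa_1^2)V_j\|_{(0)}}{\lambda(1+\beta)}\le Ce^{-(|y_j|-4d)\beta}.
\end{equation}

\emph{Part (c).} Put the origin at the center of a largest ball in $\Omega$, so that $|y_j|\ge D_0/2$, and take $8d\le\delta$. For any fixed admissible $c$, the claim follows from \eqref{born}--\eqref{V}.

\emph{Part (a).} Here $\lambda$ and $\kappa_1$ are comparable to $k$, and $\beta=O(\log k)$. Choose the origin and a unit vector $\xi_0$ so that every segment through $0$, perpendicular to $\xi_0$ and with endpoints outside $\Omega$, is longer than $L_0-\delta$. By compactness there is $\tau>0$ such that, for $y_1,y_2\in\partial\Omega$,
\begin{equation}\label{long}
|\omega_1+\omega_2|+|\omega_1\cdot\xi_0|\le\tau\quad\Longrightarrow\quad|y_1|+|y_2|>L_0-\delta .
\end{equation}
Let
$$
c(x)=\rho^{-s}a(x)e^{i\rho|x+\xi_0|^2/2},
$$
where $a\in C_0^\infty(K)$ is real, nonzero, and so small that the a priori bounds hold. Then $\|c\|_{(0)}\ge C^{-1}\rho^{-s}$. The bound we are proving is at least a fixed negative power of $k$. So we may discard errors $O(k^{-\infty})$ and, by \eqref{In}, the terms with $n\ge n_0$ for a fixed $n_0$.

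By the spectrum of a function we mean the support of its decomposition into the waves $e^{i\xi\cdot x}$. In this paragraph and the next, $C_0$ denotes constants independent of $d$. By nonstationary phase, up to $O(k^{-\infty})$ in $L^\infty$, the spectrum of $c$ lies in the ball $|\xi-\rho\xi_0|\le2d\rho$. Up to $O(k^{-\infty})$ in $L^2$, the spectrum of $V_j$ lies in
$$
S_j=\{\xi:\ |\xi-\kappa_1\omega_j|\le C_0d\kappa_1,\ \ \big||\xi|-\kappa_1\big|\le d\rho\}.
$$
The first condition comes from nonstationary phase applied to $\chi_0(x)G(x-y)$. For the second, interior elliptic estimates give $\|(\Delta+\kappa_1^2)^lV_j\|_{(0)}\le C_l(k\log k)^l$ for all $l$. On the other hand $||\xi|^2-\kappa_1^2|\ge d\rho k$ where the condition fails, and $\rho\ge k^{1/N}$.

The operator $R$ is a bounded Fourier multiplier and does not enlarge spectra. Hence for $n<n_0$ we have $I_n(V_1,V_2)=O(k^{-\infty})$, unless there are $\xi_j\in S_j$ with
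$$
\xi_1+\xi_2=-(n+1)\rho\xi',\qquad|\xi'-\xi_0|\le2d .
$$
If $2n_0\eta\le d$, this relation implies $|\omega_1+\omega_2|\le C_0d$. It also gives
$$
(n+1)\rho\,|(\xi_1-\xi_2)\cdot\xi'|=\big||\xi_1|^2-|\xi_2|^2\big|\le5d\rho\kappa_1,
$$
and therefore $|\omega_1\cdot\xi_0|\le C_0d$. We fix $d\le\delta/8$ so small that \eqref{long} applies. Thus we need only consider pairs with $|y_1|+|y_2|>L_0-\delta$ and with $\omega_1,\omega_2$ almost opposite.

For such pairs and $n\ge1$, \eqref{In} and \eqref{V} give $|I_n|\le C\rho^{-s}k^{-1}e^{-(L_0-2\delta)\beta}$. For $n=0$, note that $aV_1$ has the same properties as $V_1$. Let $Z_1$ and $Z_2$ be the spectral densities of $aV_1$ and $V_2$, restricted to $S_1$ and $S_2$. We compute the Fourier transform of the Gaussian and absorb unimodular factors of one variable into $Z_j$. This gives
$$
|I_0|=C\rho^{-s-3/2}\Big|\iint e^{-i\xi_1\cdot\xi_2/\rho}Z_1(\xi_1)Z_2(\xi_2)d\xi_1d\xi_2\Big|+O(k^{-\infty}).
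$$
In polar coordinates $\xi_j=r_j\theta_j$, the phase $\theta_1\cdot\theta_2$ has a nondegenerate mixed Hessian on the two almost opposite caps. H\"ormander's theorem \cite[Theorem 1.1]{H2} states that in two dimensions an oscillatory integral operator with such a phase and a large parameter $X$ has $L^2$ norm $O(X^{-1})$. Here $X=r_1r_2/\rho$, so
$$
|I_0|\le C\rho^{-s-1/2}\prod_{j=1}^2\int r_j\|Z_j(r_j\,\cdot)\|_{L^2(S^2)}dr_j+O(k^{-\infty}).
$$
By Cauchy--Schwarz and \eqref{V}, the $j$-th integral is at most
$$
C\big\|(1+||\xi|-\kappa_1|)Z_j\big\|_{L^2}\le C(1+\beta)e^{-(|y_j|-4d)\beta}.
$$
Summing over $n$ and over the pieces, we obtain $\|\Lambda_c-\Lambda_0\|\le C\rho^{-s-1/2}e^{-(L_0-3\delta)\beta}$. Since $\delta$ is arbitrary, this is the claim.

For a real example take $\re c=(c+\bar c)/2$, whose norm is still at least $C^{-1}\rho^{-s}$. The term $I_0$ is linear in the potential, and the argument above applies equally to $\bar c$. By \eqref{In} the other terms sum to at most $C\rho^{-s}k^{-1}$. This is at most $C\rho^{-s-1/2}e^{-L_0\beta}$ when $L_0b\le\log k$.

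\emph{Part (b).} We follow an idea of Mandache \cite{M}. Let $\varphi$ be the angle about an axis through the origin. For a positive integer $l$ put $c=l^{-s}a(x)e^{il\varphi}$, where $a\in C_0^\infty(K)$ is small, nonzero, invariant under rotations about the axis, and zero near it. For small $d$, $x\in K$ and $y$ in the support of $F_j$, the kernel $G(x-y)$ extends holomorphically in the angle of $x$ to $|\im\varphi|\le1$, with the bound $Ce^{C\lambda}$. So the angular modes of $Y_j$ of order at least $l/2$ in absolute value have total norm at most $Ce^{C\lambda-l/2}$ on $K$.

The operator $R$ commutes with rotations, and multiplication by $c$ raises the order by $l$. Hence every $I_n$ vanishes when both arguments contain only modes of order less than $l/2$ in absolute value. By \eqref{born} and \eqref{In}, $\|\Lambda_c-\Lambda_0\|\le Ce^{C\lambda-l/2}$. It remains to take for $l$ the integer part of a large multiple of $\lambda+E_0$.\eproof

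\section{Conclusion}

For convex domains we have identified the exponential rate at which attenuation affects the Lipschitz part of the stability estimate, together with the exact power of the frequency and the exact remainder.

One would like to have \eqref{bound} with the exponent $L$ and $\rho=\lambda+E$ for all $\Omega$, $k$ and $b$. We proved this when $b=O(\log\lambda)$ and when $L=W$, but not in general. In the remaining cases we have either the exponent $L$ in the range \eqref{range}, or the full range with the exponent $W$. The obstacle is the factor $e^{C\Gamma}$ in section 4: a scattered wave can be damped less than the oblique wave that produced it.

Some other points are left open. We do not know whether the factor $\log\lambda$ in \eqref{bound} can always be removed. For nonconvex domains with $L_0<L$, our results only place the optimal exponent between these two numbers. Finally, when $b$ is much larger than $\log k$ our only lower bound for the exponent is $D_0$, and it would be interesting to find the exact rate when $b$ is comparable to $k$.

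\end{document}
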